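# INR-ARQ with Multi-bit Feedback: The Optimal Feedback-Delay-Reliability Tradeoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much multi-bit feedback can shorten incremental redundancy automatic repeat request (INR-ARQ) transmission near capacity. For every amount of feedback, a single-letter formula gives the leading term of the delay in excess of the capacity limit. The formula holds for coherent multiple-input multiple-output (MIMO) block-fading channels with any finite constellation, and for the binary symmetric channel. It gives the second-order coding rate at a fixed error probability, the slope at capacity of the reliability function with rate-limited feedback, and the least feedback rate that attains Burnashev's exponent near capacity. For antipodally symmetric phase-shift keying, each feedback bit replaces exactly one forward bit until the full-feedback limit is reached. The converse holds for arbitrary codes and interactive feedback rules. It is met by a scheme in which each feedback symbol both echoes one message digit and hashes all earlier digits.

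## I. Introduction

In INR-ARQ transmission, code symbols are sent until the receiver acknowledges the message. For long messages, the acknowledgment (ACK) alone brings the throughput to the ergodic capacity [1]. Further feedback can therefore only reduce the cost of making the decision reliable. The question for the designer is how much of this cost each feedback bit removes.

Nguyen, Rasmussen, Guillén i Fàbregas and Letzepis [2] showed that a few additional feedback levels greatly increase the outage diversity of power-adaptive MIMO INR-ARQ. Their receiver reports quantized mutual information, and their rounds are infinitely long, so that error detection is free. They noted the lack of a unified design method and pointed to the fundamental limit of multi-bit feedback INR-ARQ as a goal. We study that limit at a fixed signal-to-noise ratio, with no restriction on what the receiver reports.

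Most earlier work concerns two extremes. Let $C$ be the capacity, $C_1$ the largest divergence between the output laws of two inputs, $\ell$ the average delay and $\epsilon$ the error probability.

- With the ACK alone, Forney [3] achieved an error exponent that behaves like $C-R$ at rates $R$ near capacity. For fixed $\epsilon$, Polyanskiy, Poor and Verdú [4] conveyed $\ell C/(1-\epsilon)-\log\ell+O(1)$ nats.
- With unlimited feedback, the optimal exponent is Burnashev's $C_1(1-R/C)$ [5], [6]. For fixed $\epsilon$, Yavas and Tan [7] reduced the penalty to $(C/C_1)\log\ell$ by feeding back the whole tentative decision, and Yavas [8] proved this coefficient optimal.

The closest work between the extremes is by Draper *et al.* [9], who feed back a hash of the tentative decision to interpolate between the exponents of Forney and Burnashev. Bounds for fixed-length Gaussian codes with rate-limited feedback appear in [10]. To the best of our knowledge, matching bounds for intermediate amounts of feedback have not been reported for variable-length codes.

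In this paper, we find the whole curve between the two extremes in the regime where the rate approaches capacity. The curve is strictly better than the straight line joining its values for no additional feedback and for a full-length hash. The gain comes from a confirmation phase that carries redundancy and rejects a wrong decision at the same time. The converse shows that every code leaves a large total likelihood on wrong messages, and that $b$ nats of feedback reduce it by at most a factor of about $e^{b}$.

Section II describes the channel, and Section III defines the codes and the tradeoff function. Section IV states the results, Section V presents the optimal scheme, and Section VI concludes. The main proofs are in the Appendices. All logarithms are natural.

## II. Channel Model

Each ARQ round is one use of a memoryless channel with finite input set $\mathcal X$, standard Borel output space $\mathcal Y$ and output laws $W_x$. An input distribution $P$ has mutual information $I(P)$ and output law $PW$. We fix a capacity-achieving distribution $P^*$ and write
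$$Q=P^*W,\qquad C=I(P^*)>0.$$
Recall that $D(W_x\|Q)\le C$ for all $x$. We use two assumptions.

**(A1)** The laws $W_x$ are mutually absolutely continuous, none equals $Q$, and each $\log(dW_x/dW_{x'})$ has a finite second moment under $W_x$.

**(A2)** Some input $x_0$ satisfies $D(Q\|W_{x_0})\ge C$.

The main example is the block-fading channel of [2] with constant power,
$$\boldsymbol Y=\sqrt{\mathsf{snr}/N_t}\,\boldsymbol H x+\boldsymbol Z. \tag{1}$$
Here $x$ is a $BN_t\times J$ matrix with entries in a finite constellation, and $\boldsymbol H$ is block diagonal with $B$ blocks of size $N_r\times N_t$. These blocks and $\boldsymbol Z$ have independent $\mathcal N_{\mathbb C}(0,1)$ entries, drawn afresh in each round. The output is $(\boldsymbol Y,\boldsymbol H)$.

**Proposition 1.** The channel (1) satisfies (A1) and (A2). So does the binary symmetric channel (BSC) with crossover probability in $(0,1/2)$.

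*Proof.* For any channel satisfying (A1),
$$\sum_{x}P^*(x)D(Q\|W_x)=\sum_{x,x'}P^*(x)P^*(x')D(W_{x'}\|W_x)-C. \tag{2}$$
In (1), $D(W_x\|W_{x'})=g\|x-x'\|_F^2$ with $g=\mathsf{snr}\,N_r/N_t$. The double sum in (2) is therefore $2v$, where $v=g\,\mathbb E\|X-\mathbb EX\|_F^2$ and $X\sim P^*$. Using the output law of the matrix $\mathbb EX$ as a reference gives $C\le v$, and (A2) follows. Given $\boldsymbol H$, the log-likelihood ratios are Gaussian with mean and variance quadratic in $\boldsymbol H$. Also, $\boldsymbol Y$ has larger conditional variance under $Q$ than under any $W_x$. This proves (A1).

For the BSC, (A1) is clear, and the double sum is $C_1/2$. If the crossover probability is $(1-s)/2$, then
$$C_1=\sum_{k\ge1}\frac{2s^{2k}}{2k-1}\ \ge\ 4\sum_{k\ge1}\frac{s^{2k}}{2k(2k-1)}=4C.\qquad\blacksquare$$

The left side of (2) is the lautum information, which is compared with mutual information in [11].

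## III. Preliminaries

### A. Multi-bit Feedback Codes

The message $\mathsf M$ is uniform on $\{1,\dots,M\}$. Both terminals know an independent random variable $U$, as in [4].

*1) Transmitter:* The input $X_t$ in round $t$ is a function of $U$, $\mathsf M$ and the feedback symbols $F_1,\dots,F_{t-1}$.

*2) Receiver:* Based on $(U,Y^t)$, the receiver either stops and sends an ACK, or sends a symbol $F_t\in\{0,1,2,\dots\}$. The symbol 0 is a plain request to continue. Feedback is noiseless and instantaneous. The stopping time is $\tau\ge0$, the decision is $\hat{\mathsf M}$, and $F=(F_1,\dots,F_{\tau-1})$.

*3) Feedback constraint:* One-bit ARQ already conveys $\tau$. We charge for everything else that is fed back, and require
$$H(F\mid U,\tau)\le b. \tag{3}$$
In particular, (3) holds if $F$ has at most $e^b$ possible values for each $(U,\tau)$.

Let $\ell^*(M,\epsilon,b)$ be the infimum of $\mathbb E\tau$ over codes satisfying (3) and $\Pr\{\hat{\mathsf M}\ne\mathsf M\}\le\epsilon$. Throughout,
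$$L\triangleq\log M,\qquad \Gamma\triangleq\max\{\log L,\ \log(1/\epsilon)\}.$$

### B. The Tradeoff Function

For each input $x$, let $\bar x$ maximize $D(W_x\|W_{\bar x})$. We call $\bar x$ the *opposite* of $x$, and define
$$C_1(P)\triangleq\sum_xP(x)D(W_x\|W_{\bar x}).$$
Then $C_1=\max_PC_1(P)$, and $C_1(P)\ge I(P)$ by convexity of divergence. For real $u,v$, let
$$T^*(u,v)\triangleq\min\{T\ge0:\ TI(P)\ge u\ \text{ and }\ TC_1(P)\ge v\ \text{ for some }P\}.$$
This function is nondecreasing and positively homogeneous. Mixing $P$ with $P^*$ and using the concavity of $I$ gives
$$T^*(u+\eta,v+\eta)\le T^*(u,v)+\eta/C,\qquad\eta\ge0, \tag{4}$$
so it is also Lipschitz. The *tradeoff function* is $\psi(\beta)\triangleq T^*(1-\beta,1)$. Explicitly,
$$\psi(\beta)=\min_P\max\left\{\frac{1-\beta}{I(P)},\ \frac1{C_1(P)}\right\},\qquad0\le\beta<1. \tag{5}$$
We have $\psi(0)=1/C$, and $\psi(\beta)=1/C_1$ for $\beta\ge1$.

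## IV. Asymptotic Analysis

### A. The Optimal Tradeoff

**Theorem 1.** Assume (A1). Consider a sequence of triples $(M,\epsilon,b)$ with $M\to\infty$, $\limsup\epsilon<1$ and
$$\frac{b}{(1-\epsilon)\Gamma}\to\beta\in[0,\infty).$$
If (A2) holds and $\Gamma=o(L)$, then
$$\boxed{\ \ell^*(M,\epsilon,b)=(1-\epsilon)\left[\frac LC+\big(\psi(\beta)+o(1)\big)\Gamma\right].\ } \tag{6}$$
More precisely:

(a) The upper bound in (6) holds under (A2) whenever $\Gamma=O(L)$ and $\limsup\beta\Gamma/L\le1$.

(b) The lower bound in (6) holds whenever $\Gamma=o(L)$, with or without (A2).

*Proof.* See Appendices A and B. $\blacksquare$

**Remark 1.** Formula (5) has the following consequences for design.

- For $\beta\le1-C/C_1(P^*)$, we have $C\psi(\beta)=1-\beta$. Each feedback nat then saves the time needed to send one nat forward.
- Let $C_0\triangleq\max\{I(P):C_1(P)=C_1\}$. The full-feedback value $1/C_1$ is attained if and only if $\beta\ge1-C_0/C_1$.
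- For the BSC, and for (1) with phase-shift keying of even order, $C_1(P)=C_1$ for every $P$. Hence $C\psi(\beta)=\max\{1-\beta,\ C/C_1\}$.
- For (1) with square QAM, $C_0$ is the capacity of the constellation formed by the four corner points.

**Remark 2.** Let $C_r\triangleq C+\max_xD(Q\|W_x)$, which exceeds $C$. For $\beta\le1-C/C_r$, equation (6) holds without (A2). This is shown in Appendix A-D.

### B. Fixed Error Probability

**Corollary 1.** Assume (A1) and (A2), and fix $\epsilon\in(0,1)$ and $\beta\ge0$. The largest code size $M^*$ with average delay at most $\ell$ and $b=(1-\epsilon)\beta\log\ell$ satisfies
$$\log M^*=\frac{\ell C}{1-\epsilon}-\big(C\psi(\beta)+o(1)\big)\log\ell.$$

*Proof.* By (15) below, $L=O(\ell)$ for every such code. When $L$ is of order $\ell$, we have $\Gamma=\log\ell+O(1)$. Solving (6) for $L$ gives the claim. $\blacksquare$

At its two ends, this expansion has the coefficients of [4] and of [7], [8].

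### C. Error Exponents

Let $E(R,R_f)$ be the limit superior of $-\ell^{-1}\log\epsilon_\ell$ as $\ell\to\infty$. Here $\epsilon_\ell$ is the infimum of the error probability over codes with $M=\lceil e^{R\ell}\rceil$, $\mathbb E\tau\le\ell$ and $b=R_f\ell$.

**Corollary 2.** Assume (A1) and (A2), and write $\delta=1-R/C$. For $0<R<C$ and $0\le R_f\le R$,
$$E(R,R_f)\ge\max_P\min\{\delta I(P)+R_f,\ \delta C_1(P)\}. \tag{7}$$
This bound is tight at capacity: for every $\rho\ge0$,
$$\lim_{R\uparrow C}\frac{E(R,\rho\delta)}{\delta}=\max_P\min\{I(P)+\rho,\ C_1(P)\}. \tag{8}$$
Consequently, the least feedback rate that attains Burnashev's exponent $C_1\delta$ is $(C_1-C_0+o(1))\delta$.

*Proof.* Let $E_0>0$ be smaller than the right side of (7), so that $T^*(E_0-R_f,E_0)<\delta$. Apply Theorem 1(a) with $\epsilon=e^{-E_0\ell}$ and $\beta=R_f/E_0$. It gives $\ell^*<\ell$ for large $\ell$, which proves (7).

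Conversely, suppose that $E(R_j,\rho\delta_j)>e_0\delta_j$ for some $e_0>0$ and some sequence $\delta_j\to0$. Choose codes with error probability at most $\epsilon=e^{-e_0\delta_j\ell_j}$ and with $\delta_j\ell_j/\log\ell_j\to\infty$. Then $\Gamma=e_0\delta_j\ell_j=o(L)$ and $\epsilon L\to0$. Theorem 1(b) gives $T^*(e_0-\rho,e_0)\le1$, which proves (8).

For the last claim, (7) gives the exponent $C_1\delta$ when $R_f=(C_1-C_0)\delta\le R$. For $\rho<C_1-C_0$, the limit in (8) is smaller than $C_1$. $\blacksquare$

### D. Numerical Results

Table I shows the normalized penalty $C\psi(\beta)$ for the BSC with crossover probability 0.11, where $C=0.3466$ and $C_1=1.6308$ nats. It also shows the chord $1-\beta+\beta C/C_1$. The chord corresponds to sending $(1-\beta)\Gamma$ nats of redundancy and then confirming a random hash in a separate phase.

**Table I.** Delay in excess of $L/C$, per transmission attempt, in units of $\Gamma/C$.

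| $\beta$ | 0 | 0.25 | 0.5 | 0.787 | 1 |
|---|---|---|---|---|---|
| Chord | 1 | 0.803 | 0.606 | 0.380 | 0.213 |
| Optimal | 1 | 0.750 | 0.500 | 0.213 | 0.213 |

## V. Code and Feedback Design

To achieve (5), one word with letter distribution $P$ must perform two tasks. It must separate messages at rate $I(P)$, and its opposite must signal an error at rate $C_1(P)$. The difficulty is that a transmitter can send the opposite only if it knows which word the receiver expects.

We let this word depend only on a long *head* of the message, and echo the short *tail* digit by digit. If the head is decoded correctly, the transmitter knows the expected word. If it is not, the time spent on the tail exposes the error.

The scheme also uses threshold decoding [4], confirmation [6], hashing [9], and the repetition of one input as an alarm during data transmission [12], [13].

### A. Code Construction

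Fix $0<\beta'<\beta$ and $\eta>0$. Let $(T,P)$ attain $T^*(1-\beta'+3\eta,1+3\eta)$, and let $\bar P$ be the law of $\bar X$ when $X\sim P$. Set
$$d=\lceil\beta'/\eta\rceil,\quad q=\lfloor e^{\beta'\Gamma/d}\rfloor,\quad n_1=\left\lceil\frac{\log q+\eta\Gamma/d}{C}\right\rceil,\quad n_2=\lceil T\Gamma\rceil.$$
Write each message as $m=(m_0,m_1,\dots,m_d)$. The head $m_0$ takes $M_0=\lceil M/q^d\rceil$ values, and the digits $m_1,\dots,m_d$ lie in $\mathbb Z_q$. Put $m^j=(m_0,\dots,m_j)$.

The common randomness contains the following independent objects, for all values of their arguments:

- infinite words $a(m_0)$ and $a'(m)$, i.i.d. $P^*$;
- words $a_j(m^j)$ of length $n_1$, i.i.d. $P^*$, for $1\le j\le d$;
- masks $h_j(m^{j-1})$, uniform on $\mathbb Z_q$, for $1\le j\le d$;
- words $z(m_0)$ of length $n_2$, i.i.d. $P$.

The *score of a word against a law* is the log-likelihood ratio of the word's output law to that law, evaluated on the current phase or stage. The default reference is i.i.d. $Q$. Ties are broken by index.

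### B. Transmission

**Phase 1 (head).** The transmitter sends $a(m_0)$. As soon as some $a(\hat m_0)$ has score at least $\log M_0+\eta\Gamma$, the receiver signals the start of Phase 2.

**Phase 2 (tail).** There are $d$ stages of length $n_1$. In stage $j$, the transmitter sends $a_j(m^j)$ if it has seen no mismatch, and repeats $x_0$ otherwise. The receiver chooses $\hat m_j$ to maximize the score of $a_j(\hat m^{j-1},\hat m_j)$, and feeds back
$$\hat m_j+h_j(\hat m^{j-1})\pmod q.$$
A *mismatch* occurs if this differs from $m_j+h_j(m^{j-1})$.

**Phase 3 (confirmation).** The transmitter sends $z(m_0)$ if it has seen no mismatch. Otherwise it sends the letterwise opposite $\bar z(m_0)$. The receiver stops and outputs $\hat m$ if all the following tests are passed.

- (T1) In each stage $j$, the score of $a_j(\hat m^j)$ against i.i.d. $W_{x_0}$ is at least $2\log q$.
- (T2) The scores of $z(\hat m_0)$ against i.i.d. $PW$ and against i.i.d. $\bar PW$ are both at least $(1-\beta'+2\eta)\Gamma$.
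- (T3) The score of $z(\hat m_0)$ against the output law of $\bar z(\hat m_0)$ is at least $(1+\eta)\Gamma$.

**Phase 4 (recovery).** If no ACK arrives, the transmitter sends $a'(m)$. Let $\gamma=d\log q+(1+\eta)\Gamma$. The receiver outputs the first $m'$ satisfying two conditions: the score of $a'(m')$ is at least $\gamma$, and this score plus the Phase 1 score of $a(m_0')$ is at least $\log M_0+\gamma$.

## VI. Conclusions

We have determined the optimal tradeoff between feedback, delay and reliability for INR-ARQ near capacity. It applies to coherent MIMO block-fading channels with any finite constellation, and it covers fixed and vanishing error probabilities with one formula. The feedback that attains it describes the tentative decision and is sent shortly before decoding ends.

Two questions remain open. At a fixed rate below capacity, (7) is only a lower bound. For channels violating (A2), we have not determined the tradeoff for all $\beta$.

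## Appendix A: Proof of Theorem 1(a)

We first construct a code with error probability at most $e^{-\Gamma}$, and then use the remaining error budget to skip transmissions. Assume that $\beta>0$, and use the scheme of Section V. For large $M$, we have $q^d\le M$ and
$$d\log q=\beta'\Gamma-o(1),\qquad\log q\le\eta\Gamma,\qquad\log M_0\le L-d\log q+\log2.$$
The bounds below hold for every transmitted message $m$.

### A. Error probability

*Correct head.* Suppose that $\hat m_0=m_0$ but $\hat m\ne m$. At the first wrong digit, both terminals use the same mask, so a mismatch occurs. The transmitter then sends $\bar z(\hat m_0)$ in Phase 3. By Markov's inequality, (T3) is passed with probability at most $e^{-(1+\eta)\Gamma}$.

*Wrong head.* Suppose that $\hat m_0\ne m_0$, and condition on the history before stage $j$.

- If there has been no mismatch, the terminals use independent masks that have not been used before. The stage avoids a mismatch with probability $1/q$.
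- If there has been a mismatch, the outputs are i.i.d. $W_{x_0}$. The probability that any of the $q$ candidates passes (T1) is at most $q\cdot q^{-2}=1/q$.

Every stage except that of the first mismatch therefore contributes a factor $1/q$. There are $d+1$ choices for the first mismatch, including none.

In Phase 3, the word $z(m_0)$ is independent of the past and of $z(\hat m_0)$. Given these, the outputs are i.i.d. $PW$ or i.i.d. $\bar PW$. Applying Markov's inequality to (T2), a wrong head is accepted with probability at most
$$(d+1)\,q^{-(d-1)}e^{-(1-\beta'+2\eta)\Gamma}=O\big(e^{-(1+\eta)\Gamma}\big).$$

*Recovery.* The exponentiated score of an untransmitted i.i.d. $P^*$ word is a mean-one martingale. We apply the maximal inequality for nonnegative martingales. A wrong message with the correct head meets the first condition of Phase 4 with probability at most $e^{-\gamma}$. For a wrong head, the exponentiated Phase 1 score has mean at most one by optional stopping. Such a message thus meets the second condition with probability at most $e^{-\gamma}/M_0$. The total is at most $2q^de^{-\gamma}=2e^{-(1+\eta)\Gamma}$.

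The overall error probability is therefore at most $e^{-\Gamma}$ for large $M$.

### B. Delay and feedback

Let $p_r$ be the probability of entering Phase 4. The head is wrong with probability at most $e^{-\eta\Gamma}$. Given correct earlier decisions, each digit is wrong with probability $o(1)$, by the usual random-coding bound and $n_1C\ge\log q+\eta\Gamma/d$.

The true words pass all tests with probability tending to one, by the law of large numbers. Indeed, by (A2), the mean score in (T1) is
$$n_1\big(C+D(Q\|W_{x_0})\big)\ge2\log q+2\eta\Gamma/d.$$
The means in (T2) are at least $n_2I(P)$, and the mean in (T3) is $n_2C_1(P)$. Hence $p_r\to0$.

Let $\sigma$ be the length of Phase 1. Concatenate the score increments of the true word in Phases 1 and 4, generating the latter whether or not they are used. This gives a random walk $S_t$ with drift $C$. Its increments are bounded above, since $dW_x/dQ\le1/P^*(x)$.

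Let $\nu\ge\sigma$ be its first passage time to $\log M_0+\eta\Gamma$, and let $\nu'$ be the further time needed to rise by $\gamma$. Since $S_\sigma\le S_\nu$, the true message meets both conditions of Phase 4 at time $\nu+\nu'$. The increments after $\nu$ are independent of the event of entering Phase 4. Wald's identity now gives
$$\mathbb E\tau\le\mathbb E\nu+dn_1+n_2+p_r\mathbb E\nu'\le\frac LC+\Big(T+\frac{2\eta}C+o(1)\Big)\Gamma. \tag{9}$$
By (4), $T\le\psi(\beta')+3\eta/C$.

Every integer-valued random variable $Z$ satisfies
$$H(Z)\le\log(1+\mathbb E|Z|)+2. \tag{10}$$
Given $\tau$, the feedback is determined by $\sigma$ and the $d$ echoed digits. Unless Phase 4 is entered, $\sigma=\tau-dn_1-n_2$. Since $\Gamma\ge\log L$,
$$H(F\mid U,\tau)\le d\log q+\log2+p_r\big[\log(1+\mathbb E\sigma/p_r)+2\big]\le(\beta'+o(1))\Gamma. \tag{11}$$

### C. Completion of the proof

As in [4], use $U$ to run the code with probability $(1-\epsilon)/(1-e^{-\Gamma})$, and stop at time zero otherwise. This is a probability because $e^{-\Gamma}\le\epsilon$. The resulting error probability is at most $\epsilon$.

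The bounds (9) and (11) are multiplied by $(1-\epsilon)(1+O(1/L))$. Thus (3) holds for large $M$. Letting $\eta\downarrow0$ and $\beta'\uparrow\beta$ proves the claim.

For $\beta=0$, use instead the threshold code of [4] with threshold $L+\Gamma$. It has $F_t=0$ for all $t$, error probability at most $e^{-\Gamma}$, and mean length at most $(L+\Gamma)/C+O(1)$. $\blacksquare$

### D. Proof of Remark 2

Let $x_0$ maximize $D(Q\|W_{x_0})$. Take the head to be the whole message, so that $d=0$. With the signal ending Phase 1, send a uniform random hash of $\hat m$ having $\lfloor e^{\beta'\Gamma}\rfloor$ values.

In Phase 3, use $P=P^*$ and $n_2=\lceil(1-\beta'+2\eta)\Gamma/C\rceil$, and repeat $x_0$ if the hash does not match. Require a score of $(1-\beta'+\eta)\Gamma$ against $Q$, and of $(1+\eta)\Gamma$ against $W_{x_0}$.

A wrong decision is accepted with probability $O(e^{-(1+\eta)\Gamma})$, by Markov's inequality in the matching and mismatching cases. The true word has mean scores $n_2C$ and $n_2C_r\ge(1+2\eta)\Gamma$, so $p_r\to0$. The rest of the proof is unchanged, and gives the coefficient $(1-\beta)/C\le\psi(\beta)$. Theorem 1(b) supplies the lower bound. $\blacksquare$

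## Appendix B: Proof of Theorem 1(b)

We split the transmission at the time when the true message is about to become decodable, in the spirit of [5], [14]. With $P$ the average input distribution after that time, we derive the two constraints in $T^*$. The constraint involving $C_1(P)$ follows from the drift of the posterior odds. The constraint involving $I(P)$ requires a lower bound on the likelihood of competing messages, which we prove first. It uses positive semidefinite kernels, an idea familiar from Delsarte's bounds [15].

Throughout, $c$ denotes positive constants depending only on the channel. We fix positive, finite versions of $w_x=dW_x/dQ$.

### A. The likelihood of competing messages

Let $\mathcal B=\{y:\kappa_0\le w_x(y)\le1/\kappa_0\text{ for all }x\}$. Since $W_x\ne Q$, we can choose $\kappa_0>0$ so that no $w_x$ is $Q$-almost everywhere constant on $\mathcal B$.

Let $\Pi$ replace a function on $\mathcal B$ by its $Q$-average over $\mathcal B$, leaving it unchanged elsewhere. This operator is both a Markov kernel and an orthogonal projection in $L^2(Q)$. The functions
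$$\phi_x=\frac{\Pi w_x}{w_x}-1,\qquad\chi_x=\frac{\Pi\sqrt{w_x}}{\sqrt{w_x}}-1$$
are bounded. For some $\lambda\in(0,1/2]$ and all $x$, they satisfy
$$\int\phi_x\,dW_x=0,\qquad\int\chi_x\,dW_x=-\big\|\sqrt{w_x}-\Pi\sqrt{w_x}\big\|_{L^2(Q)}^2\le-2\lambda. \tag{12}$$
Given integers $n$ and $N$, call $y$ *typical* for a word $x$ if
$$\sum_{i\le n}\phi_{x_i}(y_i)\le N,\qquad\sum_{i\le n}\chi_{x_i}(y_i)\le-2\lambda n+N.$$

**Lemma 1.** There is a channel constant $c_0\ge1$ with the following property. Let $\Gamma\ge1$, and let $N$ be even with $c_0\Gamma\le N\le n/c_0$. Let $x(1),\dots,x(M)$ be words of length $t\ge n$. Let $\mathsf R=Q^n\times\mathsf R'$ be a probability measure on $\mathcal Y^t$ equivalent to $Q^t$, and put
$$v_m=\frac1M\frac{dW_{x(m)}}{d\mathsf R}.$$
Suppose that every point of a set $E_m$ is typical for $x(m)$ and satisfies
$$e^{-\Gamma}\le v_m\le e^\Gamma,\qquad\sum_{m'\ne m}v_{m'}\le\theta.$$
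Then
$$\mu\triangleq\sum_m\int_{E_m}v_m\,d\mathsf R\ \le\ \frac{c\,\Gamma e^{cN^2/n}}{N}\big(\theta+e^{-2\Gamma}\big).$$

*Proof.* Let $\mathsf S=n^{-1}\sum_{i\le n}\Pi_i$, where $\Pi_i$ acts on coordinate $i$. This Markov operator is self-adjoint and positive semidefinite on $L^2(\mathsf R)$. Put $f_m=v_m1_{E_m}$ and $f=\sum_mf_m$. Since $\mathsf S1=1$,
$$\langle f,\mathsf S^jf\rangle\ge\mu^2\qquad\text{for all }j\ge0. \tag{13}$$
We bound the sum of the left side over $N/2<j\le N$.

Fix $m$, and write $v=v_m$ and $x=x(m)$. By the product form of $v$,
$$\mathsf Sv=\Big(1+\frac1n\sum_{i\le n}\phi_{x_i}(y_i)\Big)v,\qquad
\mathsf S\sqrt v=\Big(1+\frac1n\sum_{i\le n}\chi_{x_i}(y_i)\Big)\sqrt v.$$
Changing $2N$ coordinates changes each sum by at most $cN$. Hence, for $c_0$ large enough, every point within Hamming distance $2N$ of $E_m$ satisfies
$$\mathsf Sv\le(1+z)v,\qquad\mathsf S\sqrt v\le(1-\lambda)\sqrt v,\qquad z=cN/n. \tag{14}$$
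Each step of $\mathsf S$ changes at most one coordinate. If $y$ is farther than $N$ from $E_m$, then $\mathsf S^jf_m(y)=0$ for $j\le N$. Otherwise, (14) holds at every point reachable from $y$ in $N$ steps.

*Cross terms.* For an integer $h$, let $g_h=\min\{v,\sqrt{e^hv}\}$. Wherever (14) holds,
$$\mathsf Sg_h\le(1+z)g_h-\lambda g_h1\{v\ge e^h\}.$$
To see this, use the first bound in (14) when $v<e^h$, and the second otherwise. Now apply $(1+z)^{-j-1}\mathsf S^j$ and sum over $0\le j\le N$. The sum telescopes, and for $y$ within distance $N$ of $E_m$ it gives
$$\sum_{j=0}^N\mathsf S^j\big[g_h1\{v\ge e^h\}\big](y)\le\lambda^{-1}(1+z)^{N+1}v(y).$$
When $e^h\le v<e^{h+1}$, we have $v\le\sqrt e\,g_h$. Summing over the $O(\Gamma)$ relevant values of $h$ shows that, at every point,
$$\sum_{j=0}^N\mathsf S^jf_m\le c\,\Gamma e^{cN^2/n}v_m.$$
The terms $\langle f_m,\mathsf S^jf_{m'}\rangle$ with $m\ne m'$ therefore sum to at most $c\,\Gamma e^{cN^2/n}\theta\mu$.

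*Diagonal terms.* Since $f_m\le e^{\Gamma/2}\sqrt{v_m}$, inequality (14) gives $\mathsf S^jf_m\le e^{\Gamma-\lambda j}$ on $E_m$ for $j\le N$. If $c_0\ge6/\lambda$, the terms with $m=m'$ and $j>N/2$ sum to at most $\lambda^{-1}e^{-2\Gamma}\mu$.

By (13), the two sums together are at least $N\mu^2/2$. $\blacksquare$

### B. Reliability and delay of a good code

Consider any admissible sequence of codes. Since $\psi\le1/C$, we may assume that
$$C\,\mathbb E\tau\le(1-\epsilon)L+2\Gamma.$$
Extend transmission beyond $\tau$ with a fixed input. Let $\mathcal C$ be the event of correct decoding, and set
$$p=\Pr\{\mathcal C\}\ge1-\epsilon,\qquad n=\lfloor L/(2C)\rfloor,\qquad a=\sqrt\Gamma.$$
Let $x_s(m)$ be the input that message $m$ would produce in round $s$, given $U$ and the actual feedback. Define
$$\Lambda_t(m)=\prod_{s\le t}w_{x_s(m)}(Y_s),\qquad\imath_t=\log\Lambda_t(\mathsf M),\qquad G_t=\log\frac{\Lambda_t(\mathsf M)}{\sum_{m\ne\mathsf M}\Lambda_t(m)}.$$
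Unless stated otherwise, the filtration is generated by $(U,\mathsf M,Y^t)$. We use three standard facts.

1. For every mixture $V$ of the channel laws, $|\log(dW_x/dV)|\le\max_{x'}|\log(dW_x/dW_{x'})|$. All increments below thus have uniformly bounded conditional second moments. Optional stopping applies to their sums at stopping times of finite mean.

2. If $e^{-S_t}$ is a supermartingale and $S_0=0$, then $\Pr\{\inf_tS_t<-u\}\le e^{-u}$ and $\mathbb E\sup_tS_t^-\le1$. This applies to $\imath_t$, and to $\imath_t/2-\kappa t$, where $e^{-\kappa}=\max_x\int\sqrt{w_x}\,dQ<1$. In the receiver's filtration, it also applies to $\log\big(M^{-1}\sum_m\Lambda_t(m)\big)$.

3. On $\mathcal C$, the stopped outputs have density $\Lambda_\tau(\hat{\mathsf M})/M$ relative to i.i.d. $Q$ outputs. Hence $\Pr\{\mathcal C,\ \imath_\tau<L-u\}\le e^{-u}$, and $\mathbb E[(L-\imath_\tau)^+;\mathcal C]\le1$.

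Let $\epsilon_1=\Pr\{\mathcal C^c,\ \tau\ge n\}$. The drift of $\imath_t$ is at most $C$, so these facts give
$$C\,\mathbb E\tau\ge\mathbb E\imath_\tau\ge pL+2\kappa n\epsilon_1-3. \tag{15}$$
Thus $\epsilon_1=O(\Gamma/L)$. Since also $\epsilon_1\le\epsilon$, we get $\epsilon_1=O(\Gamma e^{-\Gamma})$. The change of measure in Fact 3 gives $\epsilon_1=\mathbb E[e^{-G_\tau};\mathcal C,\tau\ge n]$. Therefore
$$\Pr\{\mathcal C,\ \tau\ge n,\ G_\tau<\Gamma-a\}=O(\Gamma e^{-a})=o(1). \tag{16}$$

Next, let $Z=\max_{t\le L/C}(\imath_t-Ct)^+$. Doob's inequality gives $\mathbb EZ^2=O(L)$. We have
$$(L-C\tau)^+\le Z+(L-\imath_\tau)^+,\qquad\mathbb E[C\tau-L;\mathcal C]\le2\Gamma.$$
It follows that
$$\mathbb E\big[|C\tau-L|;\mathcal C\big]=O(\sqrt L+\Gamma). \tag{17}$$

### C. The constraint involving $C_1(P)$

Let $\sigma_0=\min\{t:\imath_t\ge L-a\}$ and $\sigma=\min\{\sigma_0,\tau\}$. Then
$$\Pr\{\mathcal C,\ \sigma<n\}\le\Pr\{Z\ge L/2-a\}+e^{-a}=o(1). \tag{18}$$
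Moreover,
$$\imath_\sigma\ge L-a-(L-\imath_\tau)^+. \tag{19}$$
Using (19) on $\mathcal C$ and Fact 2 on $\mathcal C^c$ gives $C\,\mathbb E\sigma\ge pL-a-2$. Define
$$T_1=\mathbb E\sigma-\frac{pL-a-2}{C}\ge0,\qquad T_2=\mathbb E(\tau-\sigma)=O(\Gamma).$$
Define an input distribution $P$ by
$$T_2P(x)=\mathbb E\,\#\{t:\sigma<t\le\tau,\ X_t=x\},$$
choosing it arbitrarily if $T_2=0$.

We claim that $\Pr\{G_\sigma>0\}=o(1)$. The expected number of visits of $\imath_t$ to any unit interval is bounded by a constant. Indeed, by Fact 2, a visit $j$ steps after the first has conditional probability at most $e^{1/2-\kappa j}$. Summing over the interval from which the level $L-a$ is crossed,
$$\Pr\{\imath_\sigma>L-a/2\}\le c\sum_{k\ge0}\max_xW_x\{\log w_x>a/2+k\}=O(1/a).$$
Also, $M^{-1}\sum_m\Lambda_\sigma(m)\ge e^{-a/4}$ except with probability $e^{-a/4}$. Outside these two exceptional events, $1+e^{-G_\sigma}\ge e^{a/4}$. This proves the claim.

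Each increment of $G_t$ is the log-likelihood ratio of $W_{X_t}$ to a predictable mixture of channel laws. By convexity, its conditional mean is at most $D(W_{X_t}\|W_{\bar X_t})$. Fact 2, applied from time $\sigma$, gives $\mathbb E(G_\tau-G_\sigma)^-\le1$. Combining the claim with (16) and (18),
$$T_2C_1(P)\ge\mathbb E(G_\tau-G_\sigma)\ge p\Gamma-o(\Gamma). \tag{20}$$

### D. The constraint involving $I(P)$

Put $V=PW$, and change the reference law from $Q$ to $V$ at time $\sigma$:
$$\Delta\triangleq\imath_\sigma-L+\sum_{\sigma<t\le\tau}\log\frac{dW_{X_t}}{dV}(Y_t).$$
Then $\mathbb E(\Delta+L)\le C\,\mathbb E\sigma+T_2I(P)$. By Fact 2, both $\Delta+L$ and the last sum have negative parts of mean at most one. With (19), this gives
$$\mathbb E[\Delta;\mathcal C]\le CT_1+T_2I(P),\qquad\mathbb E[\Delta^-;\mathcal C]\le a+2. \tag{21}$$

Let $N$ be the least even integer above $\sqrt L\,\Gamma^{1/4}+c_0\Gamma$. Since $\Gamma\to\infty$ and $\Gamma=o(L)$,
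$$N=o(n),\qquad N^2/n\to\infty,\qquad N^2/n=o(\Gamma).$$
By (12) and Azuma's inequality, $Y^n$ is typical for $X^n$ with probability $1-o(1)$. Define
$$\mathcal G=\mathcal C\cap\{\sigma\ge n,\ \ G_\tau\ge\Gamma-a,\ \ |\Delta|\le\Gamma,\ \ Y^n\text{ typical for }X^n\}.$$
Equations (16), (18) and (21) imply that
$$\Pr\{\mathcal G\}+\Pr\{\mathcal C,\ \Delta>\Gamma\}\ge p-o(1). \tag{22}$$
Set $A=e^{\Delta-G_\tau}+e^{-2\Gamma}$. On $\mathcal G$, both summands are at most $e^{\Delta-\Gamma+a}$. Hence, on $\mathcal G$,
$$\Delta\ge\Gamma-a-\log2+\log A. \tag{23}$$

We now bound $A$ from below. Let $\Xi=(\tau,\sigma,F)$. Fix $U=u$ and a value $\xi=(t,s,\varphi)$ of $\Xi$ with $s\ge n$. The pair $(u,\varphi)$ assigns a fixed word of length $t$ to every message. Apply Lemma 1 to these words, with $\mathsf R=Q^s\times V^{t-s}$.

For $E_m$, take the outputs for which the event $\mathcal G\cap\{\Xi=\xi,\ A\le\theta\}$ occurs when $\mathsf M=m$. On this set, the actual inputs agree with the fixed words, and
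$$v_m=e^\Delta,\qquad\sum_{m'\ne m}v_{m'}=e^{\Delta-G_\tau}\le\theta.$$
The set is empty unless $\theta\ge e^{-2\Gamma}$. The lemma therefore gives, for every $\theta\ge0$,
$$\Pr\{\mathcal G,\ \Xi=\xi,\ A\le\theta\mid U=u\}\le\omega\theta,\qquad\omega=\frac{c\,\Gamma e^{cN^2/n}}N. \tag{24}$$

Let $g=\Pr\{\mathcal G\}$. We may assume $g>0$, since (26) below is otherwise trivial. Let $r(\xi|u)=\Pr\{\Xi=\xi\mid\mathcal G,U=u\}$. Choose $\theta=e^{-y}r(\xi|u)/\omega$ in (24), sum over $\xi$, and average over $u$. This yields
$$\Pr\Big\{\mathcal G,\ \log\frac{r(\Xi|U)}{\omega A}\ge y\Big\}\le e^{-y}.$$
Integrating over $y\ge0$,
$$\mathbb E[\log(1/A);\mathcal G]\le1+g\log\omega+gH(\Xi\mid U,\mathcal G). \tag{25}$$

We bound the entropy by the chain rule. From (10), (17) and $T_2=O(\Gamma)$,
$$gH(\tau\mid\mathcal G)\le g\log(\sqrt L+\Gamma)+O(1),\qquad gH(\tau-\sigma\mid\mathcal G)=O(\log\Gamma).$$
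From (3), $gH(F\mid U,\tau,\mathcal G)\le b$. Since $N\ge\sqrt L+\Gamma$, the factor $1/N$ in $\omega$ cancels the entropy of the stopping time. Thus (25) becomes
$$\mathbb E[\log(1/A);\mathcal G]\le b+O(\log\Gamma+N^2/n)=b+o(\Gamma). \tag{26}$$
Finally, (21)–(23) and (26) give
$$CT_1+T_2I(P)\ge\mathbb E[\Delta;\mathcal G]+\Gamma\Pr\{\mathcal C,\Delta>\Gamma\}-a-2\ge p\Gamma-b-o(\Gamma). \tag{27}$$

### E. Completion of the proof

Let $T=T_1+T_2$, which is positive for large $M$ by (20). Put $\tilde P=(T_1P^*+T_2P)/T$. By (20), (27) and the concavity of mutual information,
$$TI(\tilde P)\ge(1-\epsilon)\Gamma-b-o(\Gamma),\qquad TC_1(\tilde P)\ge(1-\epsilon)\Gamma-o(\Gamma).$$
The definition of $T^*$ and (4) imply that $T\ge(1-\epsilon)\psi(\beta)\Gamma-o(\Gamma)$. Therefore
$$\mathbb E\tau=\frac{pL-a-2}{C}+T\ge(1-\epsilon)\left[\frac LC+\big(\psi(\beta)-o(1)\big)\Gamma\right].\qquad\blacksquare$$
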